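# The cost of covering a set by random interlacements and by a transient random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that random interlacements at level $u$ on $\mathbb Z^d$, $d\ge3$, cover a finite set $K$. We show that its logarithm is given by an explicit variational problem, up to a relative error that is exponentially small in $u$, uniformly in $K$. For sets filling a positive fraction of a box of size $N$, the relative error is a negative power of $N$, also at small levels and for the simple random walk. This yields the rate in the critical window for lower deviations of the cover level and the constant at the transition, both left open by Li and Shi. We also prove that covering pins the occupation times to the square of the minimizer, and we find the almost sure asymptotics of the largest ball covered by a random walk. The proofs build on the perturbation of gauge functions introduced by Chiarini and Nitzschner.

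## 1. Introduction

Random interlacements [15] describe the local trace of a transient random walk. As their level increases they eventually cover any finite set, and the level at which this happens plays the role of a cover time. Its typical fluctuations were found by Belius [1]. This article concerns the rare event that a set is covered much too early, and the behavior of the interlacements on that event.

Two effects compete. The interlacements can raise their local level around the set, at a cost measured by a Dirichlet energy. They can also suppress the remaining vacant sites one by one, at a cost equal to the expected number of such sites. A similar competition underlies the entropic repulsion of the Gaussian free field by a hard wall [2, 9]. We show that the two costs add up, with high precision and for sets of any shape.

We turn to the precise setting. Let $\mathcal I^u$ be the interlacement set at level $u$, governed by $\mathbb P$, and let $g_0$ be the Green function of the walk at the origin, so that $\mathbb P[x\notin\mathcal I^u]=e^{-u/g_0}$. For finite $K\subseteq\mathbb Z^d$ the *covering event* is
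$$\mathcal C^u_K=\{K\subseteq\mathcal I^u\}.$$
Let $D\subseteq\mathbb R^d$ be the closure of a bounded Lipschitz domain, with Brownian capacity $\operatorname{cap}(D)$ and harmonic potential $\mathsf h_D$. We set $D_N=(ND)\cap\mathbb Z^d$ and $a_N=N^{d-2}/\log N$.

Take $u=\gamma dg_0\log N$, where $\gamma=1$ is the typical value for covering $D_N$. If $2/d<\gamma<1$, then $-\log\mathbb P[\mathcal C^u_{D_N}]$ is asymptotic to the expected number of vacant sites, by Li, Shi and Xu [10]. If $0<\gamma<2/d$, Li and Shi [9, Section 0.3] proved the asymptotics announced in [10],
$$-\log\mathbb P[\mathcal C^u_{D_N}]\sim g_0\big(\sqrt{2/d}-\sqrt\gamma\big)^2\operatorname{cap}(D)\,N^{d-2}\log N.\tag{1.1}$$
At $\gamma=2/d$ they obtained bounds that differ by a factor of four:
$$\frac{g_0}{32d}\operatorname{cap}(D)+o(1)\le\frac{-\log\mathbb P[\mathcal C^u_{D_N}]}{a_N(\log\log N)^2}\le\frac{g_0}{8d}\operatorname{cap}(D)+o(1).\tag{1.2}$$
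For the free field they resolved the whole window between the two regimes. For interlacements they predicted the rate in the window and the constant in (1.2), and listed both as open [9, Section 0.4, problem (3)].

We solve this problem through a non-asymptotic estimate. With $\mathcal E$ the discrete Dirichlet form, define
$$\Lambda(K,u)=\min\Big\{\mathcal E(f)+\sum_{x\in K}e^{-f(x)^2/g_0}\ ;\ f(x)\to\sqrt u\text{ as }|x|\to\infty\Big\}.\tag{1.3}$$
A special case of our main result, Theorem 4.1, is that for $u\ge C$ and **every** finite $K$,
$$\big|\log\mathbb P[\mathcal C^u_K]+\Lambda(K,u)\big|\le e^{-cu}\Lambda(K,u).\tag{1.4}$$
For $K=D_N$, the factor $e^{-cu}$ can be replaced by $N^{-c}$ for all $u\ge N^{-c}$, see Theorem 5.1. All regimes then follow from (1.3). In particular, Corollary 5.2 shows that for $u=g_0(2\log N+\log\log N+\beta)$,
$$-\frac1{a_N}\log\mathbb P[\mathcal C^u_{D_N}]\longrightarrow\Psi(\beta)=\min_\psi\Big\{\frac{g_0}{16d}\int_{\mathbb R^d}|\nabla\psi|^2+e^{-\beta}\int_De^{-\psi}\Big\},\tag{1.5}$$
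and that the ratio in (1.2) converges to $\frac{g_0}{8d}\operatorname{cap}(D)$. We also show that, given covering, macroscopic averages of the occupation times are within $N^{-c}$ of those of $f^2$, where $f$ minimizes (1.3).

The results extend to a single random walk. The logarithm of the probability that it covers $D_N$ equals $-\Lambda(D_N,0)+O(N^{d-2-c})$, and
$$\Lambda(D_N,0)\sim\frac{2g_0}d\operatorname{cap}(D)\,N^{d-2}\log N.\tag{1.6}$$
The first-order upper bound on this probability can also be read off from (1.1). As an application, consider the radius $\mathsf R_t$ of the largest Euclidean ball covered by time $t$. Erdős and Révész [7] showed that $\mathsf R_t=(\log t)^{1/(d-2)+o(1)}$; see [5] for the planar problem. With $\omega_d$ the volume of the unit ball, Corollary 5.3 gives
$$\mathsf R_t^{\,d-2}\sim\frac{\log t}{g_0\,\omega_d\log\log t}\qquad\text{almost surely.}\tag{1.7}$$
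We know of no earlier determination of this constant.

Our starting point is the method of Chiarini and Nitzschner [4, Section 3] for disconnection events. One bounds a rare event by the Laplace functional of the occupation times at a suitable potential, evaluates this functional through the gauge function, and perturbs the potential to pin the profile. Here the suitable potential is $V=g_0^{-1}e^{-f^2/g_0}1_K$, whose gauge function is exactly $f/\sqrt u$. The gain from the perturbation in [4] degenerates as $u\to0$. We avoid this by keeping the charge $Vf$ fixed under the perturbation, rather than $V$.

Conditioning on a grid goes back to [2]. The lower bound uses the tilted interlacements of Li and Sznitman [11] and, as in [9], a final sprinkling. Treating the walk as interlacements at a small level is an idea from [16].

Section 2 fixes notation. Section 3 studies gauge functions and the minimizer of (1.3). The main theorem is proved in Section 4, and Section 5 applies it to macroscopic bodies and to the random walk. The Appendix computes the scaling limits of (1.3).

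The letters $c,c',C$ denote positive constants whose values may vary between occurrences, while numbered constants keep their value. They depend only on $d$ unless stated otherwise.

## 2. Notation and preliminary facts

We write $B(x,R)$ for the $\ell^\infty$-ball in $\mathbb Z^d$ and $\langle\cdot,\cdot\rangle$ for the $\ell^2$ scalar product. Under $P_x$, the process $X$ is the simple random walk with unit jump rate and generator $\Delta$, started at $x$. Its entrance and exit times are $H_S$ and $T_S$. Its Green function is $g$, with associated operator $G$, and $g_U$ is the Green function killed outside $U$.

A finite set $S$ has equilibrium measure $e_S$, normalized equilibrium measure $\bar e_S$, potential $h_S=Ge_S$ and capacity $\operatorname{cap}_{\mathbb Z^d}(S)$. We set
$$\mathcal E(f)=\frac1{2d}\sum_{\{x,y\}:\,x\sim y}(f(x)-f(y))^2.$$
The functions of finite energy that vanish at infinity form a Hilbert space $\mathcal D$, on which evaluations are continuous.

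The following estimates are standard [8]. One has $g_0\ge1$, $g_1:=\max_{x\ne y}g(x,y)<g_0$, and
$$g(x,y)\asymp(1+|x-y|)^{2-d},\qquad|g(x,y)-g(x,y')|\le C(1+|x-y|)^{1-d}\quad(y\sim y').\tag{2.1}$$
If $H\ge0$ is harmonic in $B(x,R)$, then for $y\in B(x,R/2)$,
$$cH(x)\le H(y)\le CH(x),\qquad|H(y)-H(x)|\le CH(x)|y-x|/R.\tag{2.2}$$
For $B=B(0,N)$, $x,y\in B$ and $\varphi\in\mathcal D$,
$$P_x[T_B>t]\le Ce^{-ct/N^2},\qquad P_x[X_{N^2}=y]\ge cN^{-d},\qquad\sum_B\varphi^2\le CN^2\mathcal E(\varphi).\tag{2.3}$$
Moreover $\operatorname{cap}_{\mathbb Z^d}(B)\asymp N^{d-2}$, and for $z\notin B(0,2N)$,
$$P_z[H_B=\infty]\ge c,\qquad P_z[H_B<\infty,\,X_{H_B}=y]\asymp|z|^{2-d}e_B(y).\tag{2.4}$$

Random interlacements at level $u$ form a Poisson process of doubly infinite trajectories with intensity $u\nu$, see [6, 15]. Consider the trajectories that first enter a finite set $S$ by a jump from $y\notin S$ to $x\in S$. On these, $\nu$ is $\frac1{2d}$ times the product of $P_y[\,\cdot\,;H_S=\infty]$ for the reversed past and $P_x$ for the future. Thus inside $S$ one sees a Poisson number, of mean $u\operatorname{cap}_{\mathbb Z^d}(S)$, of independent walks started from $\bar e_S$. The Harris–FKG inequality gives
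$$\mathbb P[S\subseteq\mathcal I^u]\ge(1-e^{-u/g_0})^{|S|}.\tag{2.5}$$
We denote by $\mathcal L=(\mathcal L_x)$ the occupation times at level $u$. If $W$ is finitely supported and $\mathbb Ee^{\langle W,\mathcal L\rangle}<\infty$, then $\mathbb P^W$ is the probability measure proportional to $e^{\langle W,\mathcal L\rangle}\mathbb P$.

We will use the following decomposition. For an integer $L\ge6$ and a shift $z\in\{0,\dots,L-1\}^d$, let $\mathbb G$ be the set of $x$ with $x_i\equiv z_i$ modulo $L$ for some $i$. Let $U_j$ be the components of $\mathbb Z^d\setminus\mathbb G$ that meet $K$. These are cubes, and we fix subsets $A_j\subseteq U_j$.

Represent the interlacements by walks started on the boundary of a large box containing $K$, the cubes and $\operatorname{supp}W$ in its interior. An *excursion* is a piece of a walk from an entrance in some $A_j$ to the next exit from $U_j$. Let $\mathcal F$ be generated by the number of walks, their pieces outside the excursions, and the endpoints of the excursions. The weight $e^{\langle W,\mathcal L\rangle}$ factorizes over the pieces, so the strong Markov property gives:

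**(M)** Under $\mathbb P^W[\,\cdot\,|\mathcal F]$ the excursions are independent. An excursion in $U_j$ from $a$ to $a'$ has law proportional to $e^{\int_0^{T_{U_j}}W(X_s)ds}P_a[\,\cdot\,;X_{T_{U_j}}=a']$.

## 3. Gauge functions and the optimal profile

In this section we identify the minimizer of (1.3) with a gauge function. The main result is the perturbation bound in Lemma 3.4.

The gauge function of $W$ is $\gamma_W(x)=E_x[\exp\int_0^\infty W(X_s)ds]$. Our first lemma is a version of facts from [11, 12]. We include the proof because our potentials need not satisfy $\|G|W|\|_\infty<1$.

For $F>0$, let $P^F_x$ govern the chain that jumps from $y$ to a neighbor $z$ at rate $F(z)/(2dF(y))$. Let $\operatorname{cap}_F(S)$ be the effective conductance from $S$ to infinity for the conductances $F(y)F(z)/2d$.

**Lemma 3.1.** *Let $u>0$, let $W$ be finitely supported, and let $F>0$ satisfy $F=\sqrt u+G(WF)$. Then $\gamma_W=F/\sqrt u$ and*
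$$\log\mathbb Ee^{\langle W,\mathcal L\rangle}=\sqrt u\,\langle W,F\rangle.\tag{3.1}$$
*Under $\mathbb P^W$ the trajectories form a Poisson process. Those meeting a finite set $S$ have total intensity $\operatorname{cap}_F(S)$, and they follow $P^F$ after entering $S$. Moreover, $\mathbb E^W[\mathcal L_x]=F(x)^2$.*

*Proof.* Since $F\to\sqrt u$ at infinity, $F$ is bounded above and below, so $P^F$ is transient. As $(\Delta+W)F=0$, the process $F(X_t)F(x)^{-1}\exp\int_0^tW(X_s)ds$ is the density of $P_x^F$ with respect to $P_x$ up to time $t$. It has a finite positive limit under both laws. Hence
$$e^{\int_0^\infty W(X_s)ds}\,P_x=\frac{F(x)}{\sqrt u}\,P_x^F,\tag{3.2}$$
which identifies $\gamma_W$. For $S\supseteq\operatorname{supp}W$, Campbell's formula shows that the left side of (3.1) equals
$$u\langle e_S,\gamma_W-1\rangle=\sqrt u\,\langle e_S,G(WF)\rangle=\sqrt u\,\langle W,F\rangle.$$

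Under $\mathbb P^W$ the process is Poisson with intensity $ue^{\int W}d\nu$. Apply (3.2) to the past and the future of a trajectory at its entrance in $S$. The future then follows $P^F$, and the total mass is
$$\sum_{x\in S}\sum_{y\sim x}\frac{F(x)F(y)}{2d}P^F_y[H_S=\infty]=\operatorname{cap}_F(S).$$
Finally, the mean time spent at $x$ under $P^F_x$ is $F(x)^2/\operatorname{cap}_F(\{x\})$. ∎

From now on $K$ is finite and non-empty.

**Lemma 3.2.** *For $u\ge0$, the minimum (1.3) is attained at some $f_u\ge\sqrt u$. For $u>0$ this function $f=f_u$ is unique. With $p=e^{-f^2/g_0}$, $V=g_0^{-1}p1_K$ and $\Lambda=\Lambda(K,u)$, it satisfies*
$$f=\sqrt u+G(Vf),\qquad\sqrt u\,\langle V,f\rangle=\langle V,f^2\rangle-\mathcal E(f),\qquad\langle V,f^2\rangle\le(2+u)\Lambda.\tag{3.3}$$
*If $0\le u'\le u$ and $\sigma=\sqrt u-\sqrt{u'}$, then*
$$\Lambda(K,u)\le\Lambda(K,u')\le e^{2\sigma(1+\sqrt u)}\Lambda(K,u).\tag{3.4}$$
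*If also $u'>0$ and $f_u-\sigma\ge\sqrt{g_0}$ on $K$, then $f_{u'}\ge f_u-\sigma$.*

*Proof.* A minimizer exists by weak compactness in $\mathcal D$. Replacing $f$ by $\sqrt u+|f-\sqrt u|$ increases neither term. The Euler–Lagrange equation is $-\Delta f=Vf$. It gives the first identity in (3.3) and $\mathcal E(f)=\langle Vf,f-\sqrt u\rangle$, which is the second. The inequality in (3.3) follows from $2\sqrt uf\le f^2+u$.

We next use a comparison argument for sublinear equations, in the spirit of [3]. Let $u>0$, and let $w>0$ tend to $\sqrt u$ and satisfy $-\Delta w\le g_0^{-1}we^{-w^2/g_0}1_K$. At every $x$ with $w(x)>f(x)$,
$$\sum_{y\sim x}\frac{f(x)f(y)}{2d}\Big(\frac wf(y)-\frac wf(x)\Big)=(f\Delta w-w\Delta f)(x)\ge0.$$
Since $w/f\to1$, the maximum principle gives $w\le f$. This proves uniqueness. It also proves the last claim, on taking $w=f_u-\sigma$ at level $u'$, because $s\mapsto se^{-s^2/g_0}$ decreases on $[\sqrt{g_0},\infty)$.

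For the first inequality in (3.4), test with $f_{u'}+\sigma$. For the second, test with $w=\sqrt{u'}+(1+\sigma)(f_u-\sqrt u)$. Its energy is $(1+\sigma)^2\mathcal E(f_u)$. Where $f_u\ge\sqrt u+1$ we have $w\ge f_u$. Elsewhere $w\ge f_u-\sigma\ge0$, so that $w^2\ge f_u^2-2\sigma(1+\sqrt u)$. ∎

We keep the notation $f,p,V,\Lambda$ for $u>0$, and we put
$$b=b(K,u)=\min_Kf^2/g_0.$$
Thus $b\ge u/g_0$, and $p\le e^{-b}$ on $K$. The next lemma shows that $f$ is almost constant around each point of $K$.

**Lemma 3.3.** *There is $c_0\in(0,1)$ such that, if $b\ge C$ and $x\in K$,*
$$|f(y)-f(x)|\le p(x)^{c_0}\quad\text{for }y\in B(x,p(x)^{-c_0}).\tag{3.5}$$
*If also $u\ge e^{-c_0b/2}$, then for $S=\{x\}$ and for $S=\{x,y\}$ with $y\sim x$,*
$$\operatorname{cap}_f(S)\ge\operatorname{cap}_{\mathbb Z^d}(S)f(x)^2-p(x)^{c_0/4}.\tag{3.6}$$

*Proof.* Write $q=p(x)$ and $\rho=-\Delta f$, so that $0\le\rho\le Ce^{-f^2/(2g_0)}$. Let $R=q^{-1/32}$ and $H(y)=E_y[f(X_{T_{B(x,R)}})]$. Stop the walk when it leaves $B(x,R)$ or reaches $\{f\le f(x)/2\}$. Before that time $\rho\le Cq^{1/8}$, so
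$$f(x)\le\tfrac12f(x)+H(x)+CR^2q^{1/8}.$$
Hence $H(x)\ge f(x)/4$. Since $f\ge H$, the bound (2.2) gives $f\ge cf(x)$ on $B(x,R/2)$. Consequently $\rho\le Cq^{c'}$ there.

Let $R'=q^{-3c_0}$, with $3c_0=\min(1/64,c'/4)$. On $B(x,R')$, the function $f$ is the sum of a positive harmonic function and a term between $0$ and $CR'^2q^{c'}\le Cq^{c'/2}$. The gradient bound in (2.2) now gives (3.5).

For (3.6) we use Thomson's principle [13], with the unit current flow of the simple random walk from $S$ to infinity. By (2.1), its energy outside $B(x,q^{-c_0})$ is at most $Cq^{c_0}$. Using (3.5) inside this ball and $f\ge\sqrt u$ outside, we find
$$\frac1{\operatorname{cap}_f(S)}\le\frac1{\operatorname{cap}_{\mathbb Z^d}(S)(f(x)-q^{c_0})^2}+\frac{Cq^{c_0}}u.$$
The last term is at most $Cq^{c_0/2}$. As $f(x)^2=g_0\log(1/q)$, the claim follows. ∎

For $v:K\to(0,1)$, extended by zero off $K$, define
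$$\Sigma(v)=\sum_{x\in K}v(x)\big(1+\log(1/v(x))\big).$$
The following is our form of the perturbation bound [4, Corollary 3.2]. Its constants do not depend on $u$.

**Lemma 3.4.** *There is $c_*>0$ with the following property. Let $b\ge1$, and let $\eta$ be finitely supported with $\|G|\eta|\|_\infty\le c_*$. Then there is $v:K\to(0,2e^{-b}]$ with $\Sigma(v)\le C(1+u)\Lambda$ and*
$$\log\mathbb Ee^{\langle\eta+v/g_0,\mathcal L\rangle}-\Sigma(v)\le-\Lambda+\langle\eta,f^2\rangle+C\|G|\eta|\|_\infty\langle|\eta|,f^2\rangle.\tag{3.7}$$

*Proof.* By (2.1), $g(x,y)g(y,z)\le Cg(x,z)(g(x,y)+g(y,z))$. Since $f=\sqrt u+G(Vf)$ with $Vf\ge0$, this implies
$$G(|\eta|f)\le C\|G|\eta|\|_\infty f.\tag{3.8}$$
Choose $c_*$ so that the right side is at most $f/3$. Then $F=\sum_{n\ge0}(G\eta)^nf$ converges, and $t=F/f$ takes values in $[\frac12,\frac32]$.

Set $v=p/t$ on $K$ and $W=\eta+v/g_0$. Then $WF=\eta F+Vf$, and so
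$$F=f+G(\eta F)=\sqrt u+G(WF).$$
By Lemma 3.1, the logarithm in (3.7) equals $\sqrt u\langle V,f\rangle+\sqrt u\langle\eta,F\rangle$. The symmetry of $G$ gives
$$\langle\eta F,f-\sqrt u\rangle=\langle G(\eta F),Vf\rangle=\langle V,f^2(t-1)\rangle.$$
We also have
$$\Sigma(v)=\sum_Kp\,\frac{1+\log t}t+\langle V,f^2/t\rangle,$$
which is at most $C(1+u)\Lambda$ by (3.3). Combining these identities with (3.3), the left side of (3.7) equals
$$-\Lambda+\langle\eta,fF\rangle+\sum_K\frac pt\Big(t-1-\log t-\frac{f^2}{g_0}(t-1)^2\Big).$$
The sum is non-positive, because $f^2\ge g_0$ on $K$ and $t-1-\log t\le(t-1)^2$ for $t\ge\frac12$. Finally $\langle\eta,fF\rangle=\langle\eta,f^2\rangle+\langle\eta f,G(\eta F)\rangle$, and (3.8) bounds the last term. ∎

## 4. The cost of covering

We now state and prove the main result.

**Theorem 4.1.** *There are $c_1,c_2>0$ such that, for every finite non-empty $K\subseteq\mathbb Z^d$ and every $u>0$ with $b=b(K,u)\ge c_2$ and $u\ge e^{-c_1b}$,*
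$$\big|\log\mathbb P[\mathcal C^u_K]+\Lambda(K,u)\big|\le e^{-c_1b}\Lambda(K,u).\tag{4.1}$$

Since $b\ge u/g_0$, both hypotheses hold for large $u$, and (1.4) follows.

**Outline of the proof.** There are five steps.

1. *Vacancy given the endpoints.* Given $\mathcal F$, the probability that a site is vacant is essentially an exponential of its conditional mean occupation time. This holds for every configuration of endpoints.
2. *Reduction to a Laplace functional.* Bounding this exponential below by a tangent line makes the conditional cost of covering linear in the occupation times.
3. *The upper bound.* We choose the tangent line by means of Lemma 3.4.
4. *Vacancy under the tilted measure.* We show that under $\mathbb P^V$ the vacancy of a site is rarely decided by $\mathcal F$.
5. *The lower bound.* We cover most cubes by conditioning their excursions, and the remaining sites by sprinkling.

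### Step 1. Vacancy given the endpoints

For $\alpha\in(0,\frac18]$ to be chosen, put $r=L^{1-\alpha}$. Let $A_j$ and $B_j$ be the sets of points of $U_j$ at $\ell^\infty$-distance at least $r$ and $2r$, respectively, from $U_j^c$. Let $\eta$ be finitely supported, with $\|\eta\|_\infty\le L^{-4}$ and $\mathbb Ee^{\langle\eta,\mathcal L\rangle}<\infty$. We write
$$\pi_x=\mathbb P^\eta[x\notin\mathcal I^u|\mathcal F],\qquad\overline{\mathcal L}_x=\mathbb E^\eta[\mathcal L_x|\mathcal F].$$

**Lemma 4.2.** *One can choose $\alpha$, $\theta\in(\frac12,1)$ and $C_1\ge2$ such that, for $L\ge C$, $\varepsilon=C_1L^{-1/8}$ and distinct $x,y\in B_j$,*
$$\pi_x\ge\exp\{-(1+\varepsilon)\overline{\mathcal L}_x/g_0\},\qquad\mathbb P^\eta[x,y\notin\mathcal I^u|\mathcal F]\le(\pi_x\pi_y)^\theta.\tag{4.2}$$

*Proof.* Drop the index $j$, and define
$$g^\eta_U(x,y)=\int_0^\infty E_x\big[e^{\int_0^t\eta(X_s)ds};X_t=y,\,t<T_U\big]dt.$$
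We have $g_U\ge(2d)^{-dL}$ on $U\times U$. By (2.3), for a large constant $C$, the times $t>CL^3$ contribute at most $(2d)^{-dL}/L$ to $g_U^\eta$ and to $g_U$. For smaller times the weight is $1+O(1/L)$. Hence $g_U^\eta=(1+O(1/L))g_U$.

By (M), an excursion ending at $a'$ is a Markov chain with Green function
$$\hat g(x,y)=g_U^\eta(x,y)\frac{k^\eta(y)}{k^\eta(x)},\qquad k^\eta(x)=\frac1{2d}\sum_{z\in U,\,z\sim a'}g_U^\eta(x,z).$$
The function $k^0$ is positive and harmonic in $U$, and $k^\eta=(1+O(1/L))k^0$. We claim that
$$|\hat g(x,y)-g(x,y)|\le CL^{-1/8}\qquad\text{for }x,y\in A.\tag{4.3}$$

Any two points of $A$ are joined by a Harnack chain of at most $C\log(L/r)+C$ balls. So $k^0(y)/k^0(x)\le C(L/r)^C$, and we fix $\alpha$ so that this is at most $CL^{1/8}$. If $|x-y|>L^{1/4}$, both terms in (4.3) are then at most $CL^{-1/8}$. If $|x-y|\le L^{1/4}$, we use instead $k^0(y)/k^0(x)=1+O(L^{1/4}/r)$, from (2.2), and $0\le g(x,y)-g_U(x,y)\le Cr^{2-d}$. This proves (4.3).

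Let $q_i(x)$ be the conditional probability that the $i$-th excursion visits $x\in B$. Excursions start on the inner boundary of $A$, so (4.3) gives $q_i(x)\le CL^{-1/8}$. Therefore
$$\pi_x=\prod_i(1-q_i(x))\ge\exp\Big\{-(1+CL^{-1/8})\sum_iq_i(x)\Big\}.\tag{4.4}$$
Since $\overline{\mathcal L}_x=g_U^\eta(x,x)\sum_iq_i(x)$, the first bound in (4.2) follows from (4.3).

By (4.3), an excursion that has reached one of $x,y$ goes on to visit the other with probability at most $\lambda=g_1/g_0+CL^{-1/8}$. It therefore visits $\{x,y\}$ with probability at least $(q_i(x)+q_i(y))/(1+\lambda)$. Thus
$$\mathbb P^\eta[x,y\notin\mathcal I^u|\mathcal F]\le\exp\Big\{-\frac1{1+\lambda}\sum_i(q_i(x)+q_i(y))\Big\}.$$
With (4.4), this gives the second bound for any fixed $\theta\in(\frac12,\frac{g_0}{g_0+g_1})$. ∎

### Step 2. Reduction to a Laplace functional

**Proposition 4.3.** *Let $0<\delta\le c$ and $v:K\to(0,\delta]$. Let $\eta$ be finitely supported with $\|\eta\|_\infty\le\delta$. Then for every $u>0$,*
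$$\mathbb E\big[e^{\langle\eta,\mathcal L\rangle};\mathcal C^u_K\big]\le e^{-(1-\delta^{c'})\Sigma(v)}\,\mathbb Ee^{\langle\eta+v/g_0,\mathcal L\rangle}.\tag{4.5}$$

*Proof.* We may assume that the right side is finite. Take $L=\lfloor\delta^{-c}\rfloor$, with $c$ so small that $\delta\le L^{-4}$ and $L^{d+1}\delta^{\theta-1/2}\le1$. Let $K'=K\cap\bigcup_jB_j$. By averaging over shifts, we can choose the grid so that $K\setminus K'$ carries at most a fraction $CL^{-\alpha}$ of the sum $\Sigma(v)$.

For $x\in K'$ define the $\mathcal F$-measurable numbers
$$m_x=v(x)\big(1+\log(1/v(x))-(1+\varepsilon)\overline{\mathcal L}_x/g_0\big)_+.$$
By convexity, $e^{-t}\ge v(1+\log(1/v)-t)$ for all $t$. So (4.2) gives $m_x\le\pi_x$. Also $m_x\le\delta^{1/2}$.

Given $\mathcal F$, mark each vacant site $x\in K'$ independently with probability $m_x/\pi_x$. Then $x$ is vacant and marked with conditional probability $m_x$. For distinct $x,y\in K\cap B_j$, the corresponding joint probability is at most
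$$m_xm_y(\pi_x\pi_y)^{\theta-1}\le(m_xm_y)^\theta\le\tfrac12\delta^{\theta-1/2}(m_x+m_y).$$
By Bonferroni's inequality, $K\cap B_j$ contains a vacant site with conditional probability at least $(1-1/L)\sum_{K\cap B_j}m_x$.

Different cubes are conditionally independent, and $1-1/L\ge1/(1+\varepsilon)$. Hence
$$\mathbb P^\eta[\mathcal C^u_K|\mathcal F]\le\exp\Big\{-\frac1{1+\varepsilon}\sum_{K'}m_x\Big\}\le\exp\Big\{-\frac{1-CL^{-\alpha}}{1+\varepsilon}\Sigma(v)+\frac1{g_0}\sum_{K'}v(x)\overline{\mathcal L}_x\Big\}.$$
By the conditional Jensen inequality, $\exp\{g_0^{-1}\sum_{K'}v\overline{\mathcal L}\}$ has $\mathbb P^\eta$-expectation at most $\mathbb E^\eta e^{\langle v/g_0,\mathcal L\rangle}$. Multiplying by $\mathbb Ee^{\langle\eta,\mathcal L\rangle}$ proves (4.5). ∎

### Step 3. The upper bound

Applying Proposition 4.3 with the function $v$ of Lemma 3.4 gives the following.

**Proposition 4.4.** *Let $u>0$ and $2e^{-b}\le\delta\le c$. If $\eta$ is finitely supported, $\|\eta\|_\infty\le\delta$ and $\|G|\eta|\|_\infty\le c_*$, then*
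$$\log\mathbb E\big[e^{\langle\eta,\mathcal L-f^2\rangle};\mathcal C^u_K\big]\le-\Lambda+C\delta^{c'}(1+u)\Lambda+C\|G|\eta|\|_\infty\langle|\eta|,f^2\rangle.\tag{4.6}$$

Take $\eta=0$ and $\delta=2e^{-b}$. Since $u\le g_0b$, this gives the upper bound on $\mathbb P[\mathcal C^u_K]$ in (4.1).

### Step 4. Vacancy under the tilted measure

Write $\widetilde{\mathbb P}=\mathbb P^V$. By (3.3), Lemma 3.1 applies with $W=V$ and $F=f$. In Steps 4 and 5 we define $\mathcal F$ with $A_j=U_j$, and we put $\tilde\pi_x=\widetilde{\mathbb P}[x\notin\mathcal I^u|\mathcal F]$.

**Lemma 4.5.** *Let $b\ge C$ and $u\ge e^{-c_0b/2}$. For any grid and any $x\in K$,*
$$\widetilde{\mathbb P}[x\notin\mathcal I^u]\le(1+e^{-cb})p(x).$$
*If $x\notin\mathbb G$, then also $\widetilde{\mathbb E}[\tilde\pi_x^2]\le2e^{-cb}p(x)$.*

*Proof.* The first probability equals $e^{-\operatorname{cap}_f(\{x\})}$, so (3.6) applies.

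For the second bound, choose a unit vector $e$ such that $y=x+e$ and $x'=x+2e$ lie in the same cube as $x$. Call *backtrack* a sequence of two jumps $y\to z\to y$ with $z\in\{x,x'\}$. Let $n$ be the total number of backtracks. Let $\mathcal F'\supseteq\mathcal F$ record all of the walks except the middle points of the backtracks and the holding times at those points.

Given $\mathcal F'$, the middle points are independent. Each equals $x$ or $x'$ with probabilities proportional to $(1-V(x))^{-1}$ and $(1-V(x'))^{-1}$. Since $0\le V\le\frac12$, we get $\widetilde{\mathbb P}[x\notin\mathcal I^u|\mathcal F']\le(2/3)^n$. By Jensen's inequality,
$$\widetilde{\mathbb E}[\tilde\pi_x^2]\le\widetilde{\mathbb E}\big[\widetilde{\mathbb P}[x\notin\mathcal I^u|\mathcal F']^2\big]\le\widetilde{\mathbb E}\big[(2/3)^n;x\notin\mathcal I^u\big]\le e^{-\operatorname{cap}_f(\{x\})-m/3}.$$
Here $m$ is the intensity of the trajectories that avoid $x$ and contain a backtrack, and the last step uses the Poisson property.

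The trajectories that avoid $x$ and visit $y$ have intensity $\operatorname{cap}_f(\{x,y\})-\operatorname{cap}_f(\{x\})$. Under $P^f_y$, the first two jumps are $y\to x'\to y$ with probability
$$\big[(2d)^2(1-V(y))(1-V(x'))\big]^{-1}\ge(2d)^{-2}.$$
The Markov property at the first visit to $y$ therefore gives
$$m\ge(2d)^{-2}\big(\operatorname{cap}_f(\{x,y\})-\operatorname{cap}_f(\{x\})\big).$$
With $q=1/(12d^2)$, we conclude that
$$\widetilde{\mathbb E}[\tilde\pi_x^2]\le\exp\big\{-(1-q)\operatorname{cap}_f(\{x\})-q\operatorname{cap}_f(\{x,y\})\big\}.$$
Since $\operatorname{cap}_{\mathbb Z^d}(\{x,y\})\ge2/(g_0+g_1)>1/g_0$, the bound (3.6) shows that this is at most $2p(x)^{1+c}$. ∎

### Step 5. The lower bound

Let $Y=|K\setminus\mathcal I^u|$.

**Proposition 4.6.** *If $b\ge C$, $u\ge e^{-c_0b/2}$ and $e^{-6b}\le s\le1$, then*
$$\log\mathbb E[s^Y]\ge-(1+e^{-cb})\Lambda.$$

*Proof.* Take $L=\lfloor e^{cb/(d+2)}\rfloor$, with $c$ from Lemma 4.5. Choose the grid so that $\sum_{K\cap\mathbb G}p\le\frac dL\sum_Kp$. Let $Y_0$ and $Y_j$ count the vacant sites of $K$ in $\mathbb G$ and in $U_j$. Let $S_0$ and $S_j$ be the corresponding parts of $\langle V,\mathcal L\rangle$.

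The variables $Y_0$ and $S_0$ are $\mathcal F$-measurable. By (3.1), Jensen's inequality and (M),
$$\log\mathbb E[s^Y]\ge\sqrt u\,\langle V,f\rangle-\widetilde{\mathbb E}\big[Y_0\log(1/s)+S_0\big]+\sum_j\widetilde{\mathbb E}\log\widetilde{\mathbb E}\big[s^{Y_j}e^{-S_j}\big|\mathcal F\big].\tag{4.7}$$

Put $\lambda_j=\widetilde{\mathbb E}[Y_j|\mathcal F]$ and $\overline S_j=\widetilde{\mathbb E}[S_j|\mathcal F]$. On $\{\lambda_j\le1/L\}$, restrict to the event $\{Y_j=0\}$ and then apply Jensen's inequality. As $S_j\ge0$, this gives
$$\log\widetilde{\mathbb E}\big[s^{Y_j}e^{-S_j}\big|\mathcal F\big]\ge\log(1-\lambda_j)-\frac{\overline S_j}{1-\lambda_j}\ge-\Big(1+\frac2L\Big)(\lambda_j+\overline S_j).$$
On $\{\lambda_j>1/L\}$, Jensen's inequality alone bounds the same quantity below by $-L\lambda_j^2\log(1/s)-\overline S_j$.

Since $\widetilde{\mathbb E}\langle V,\mathcal L\rangle=\langle V,f^2\rangle$, the right side of (4.7) is at least
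$$\sqrt u\,\langle V,f\rangle-\Big(1+\frac2L\Big)\big(\widetilde{\mathbb E}Y+\langle V,f^2\rangle\big)-6b\Big(\widetilde{\mathbb E}Y_0+L\sum_j\widetilde{\mathbb E}\lambda_j^2\Big).$$
By Lemma 4.5 and the Cauchy–Schwarz inequality,
$$\widetilde{\mathbb E}Y\le\Big(1+\frac1L\Big)\sum_Kp,\qquad\widetilde{\mathbb E}Y_0\le\frac{2d}L\sum_Kp,\qquad L\sum_j\widetilde{\mathbb E}\lambda_j^2\le\frac2L\sum_Kp.$$
With (3.3) and $u\le g_0b$, we obtain $\log\mathbb E[s^Y]\ge-\Lambda-Cb\Lambda/L$, as required. ∎

We can now finish the proof of Theorem 4.1. Take $c_1\le c_0/8$ and $c_2$ large. Put $\sigma=e^{-b}$ and $u'=(\sqrt u-\sigma)^2$. Then $u'\ge u/4$ and $u-u'\ge e^{-2b}$. Lemma 3.2 gives $b'=b(K,u')\ge b/2$. Hence $u'\ge e^{-c_0b'/2}$, and $s=1-e^{-(u-u')/g_0}$ is at least $e^{-6b'}$.

The set $\mathcal I^u$ is the union of $\mathcal I^{u'}$ and an independent interlacement set at level $u-u'$. By (2.5), Proposition 4.6 and (3.4),
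$$\log\mathbb P[\mathcal C^u_K]\ge\log\mathbb E\big[s^{|K\setminus\mathcal I^{u'}|}\big]\ge-(1+e^{-cb/2})\,e^{2\sigma(1+\sqrt u)}\Lambda(K,u).$$
After decreasing $c_1$ and increasing $c_2$ if necessary, this proves (4.1). ∎

## 5. Macroscopic bodies and the random walk

We now specialize to sets of positive density, and prove the entropic repulsion of the occupation times. Under $P_x$, the field $\mathcal L$ denotes the total occupation time of the walk. In the next theorem and its proof, constants may depend on $a$.

**Theorem 5.1.** *For each $a\in(0,1)$ there are $c_3,c_4>0$ such that the following holds for large $N$ and all $K\subseteq B(0,N)$ with $|K|\ge aN^d$.*

*(i) For $u\ge N^{-c_3}$,*
$$\big|\log\mathbb P[\mathcal C^u_K]+\Lambda(K,u)\big|\le N^{-c_4}\Lambda(K,u).$$

*(ii) For $x\in B(0,N)$ and $2N^{d+4}\le T\le\infty$,*
$$\big|\log P_x\big[K\subseteq X[0,T)\big]+\Lambda(K,0)\big|\le N^{d-2-c_4}.$$

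*(iii) For $N^{-c_3}\le u\le a^{-1}\log N$, $|\zeta|\le1_{B(0,N)}$ and $N^{-c_4}\le\kappa\le\log N$,*
$$\mathbb P\big[|\langle\zeta,\mathcal L-f_u^2\rangle|\ge\kappa N^d\,\big|\,\mathcal C^u_K\big]\le\exp\{-c_4\kappa^2a_N\}.$$
*With $u=N^{-c_3}$, the same bound holds under $P_x[\,\cdot\,|K\subseteq X[0,\infty)]$ for $x\in B(0,N)$.*

*Proof.* Write $B=B(0,N)$.

*Proof of (i).* Let $m=\min_Kf$ and $Q=\langle V,f\rangle$. By (3.3) and (2.1),
$$m\ge\sqrt u+cN^{2-d}Q,\qquad\sum_Kf\le|K|\sqrt u+CN^2Q.$$
So the average of $f$ over $K$ is at most $Cm$, and $f\le2Cm$ on at least half of $K$. This gives $Q\ge cN^dme^{-Cm^2}$. Together with $m\ge cN^{2-d}Q$, it shows that
$$b\ge c\log N,\qquad\text{uniformly in }u>0.$$
Fix $c_3\le\frac12$ with $c_3\log N\le c_1b$. Then (i) follows from Theorem 4.1.

*Proof of (iii) for interlacements.* Testing (1.3) with $\sqrt{2g_0\log N}\,h_B$ gives
$$\Lambda(K,u)\le\Lambda(K,0)\le CN^{d-2}\log N.\tag{5.1}$$
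By (2.3), it follows that $\sum_Bf^2\le CN^d\log N$ in the stated range of $u$.

Apply Proposition 4.4 with $\eta=\pm sN^{-2}\zeta$, where $0\le s\le c$, and with $\delta=\max(2e^{-b},N^{-2})$. As $\|G|\eta|\|_\infty\le Cs$, we get
$$\log\mathbb E\big[e^{\langle\eta,\mathcal L-f^2\rangle};\mathcal C^u_K\big]\le-\Lambda(K,u)+N^{d-2}\big(N^{-c}+Cs^2\log N\big).\tag{5.2}$$
By the exponential Chebyshev inequality and (i), the probability in (iii) is at most
$$2\exp\big\{N^{d-2}(-s\kappa+Cs^2\log N+N^{-c'})\big\}.$$
Choosing $s=\kappa/(2C\log N)$, with $C$ large, proves the claim when $c_4$ is small.

*Upper bounds for the walk.* From now on $u=N^{-c_3}$ and $\lambda=u\operatorname{cap}_{\mathbb Z^d}(B)$. By (3.4) and (5.1),
$$0\le\Lambda(K,0)-\Lambda(K,u)\le N^{d-2-c}.\tag{5.3}$$
Consider the event that exactly one trajectory meets $B$, and that it is at $x$ a time $N^2$ after entering $B$. By (2.3), this event has probability at least $c\lambda e^{-\lambda}N^{-d}$. The initial piece changes $\langle\eta,\mathcal L\rangle$ by at most $1$. Hence
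$$E_x\big[e^{\langle\eta,\mathcal L\rangle};K\subseteq X[0,\infty)\big]\le CN^d\lambda^{-1}e^\lambda\,\mathbb E\big[e^{\langle\eta,\mathcal L\rangle};\mathcal C^u_K\big].$$
So (5.2) holds for the walk, with a smaller $c$. The case $\eta=0$ gives the upper bound in (ii). The statement (iii) for the walk follows as above once the lower bound in (ii) is proved.

*Lower bound for the walk.* We glue the trajectories together. Consider the excursions from $B$ to the complement of $B(0,2N)$. For $z$ on the outer boundary of $B(0,2N)$, let
$$R(z,y)=P_z[H_B<\infty,X_{H_B}=y],\qquad R'(z,y)=P_z[H_B<T_{B(0,N^2)},X_{H_B}=y].$$
By (2.4), $R\ge c\bar e_B(y)$ and $R-R'\le CN^{2-d}\bar e_B(y)$. With $\vartheta=\sqrt u$, this gives
$$R(z,y)+\vartheta\bar e_B(y)\le(1+C\vartheta)R'(z,y).\tag{5.4}$$

List the excursions of the interlacement walks one walk after another, as $w_1,\dots,w_n$, where $w_i$ runs from $y_i$ to $z_i$. There are $k$ walks with probability at most $\lambda^k/k!\le\vartheta^{k-1}e^{\lambda/\vartheta}$. Each of the $k-1$ changes of walk contributes a factor at most $\bar e_B(y_{i+1})$, in place of $R(z_i,y_{i+1})$. Summing over the positions of the changes, the law of the list is bounded, for each $n\ge1$, by
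$$e^{\lambda/\vartheta}\,\bar e_B(y_1)\prod_{i\le n}P_{y_i}[dw_i]\prod_{i<n}\big(R(z_i,y_{i+1})+\vartheta\bar e_B(y_{i+1})\big).$$
By (5.4), this is at most $e^{\lambda/\vartheta}(1+C\vartheta)^n$ times the law of the first $n$ excursions of one walk, started from $\bar e_B$ and killed outside $B(0,N^2)$.

Let $n_0=\lfloor N^{d-2}\log^2N\rfloor$. By (2.4), each walk makes at most a geometric number of excursions, so $\mathbb P[n>n_0]\le e^{C\lambda-cn_0}$. By (i) and (5.1), this is negligible compared with $\mathbb P[\mathcal C^u_K]$. Therefore
$$\tfrac12\mathbb P[\mathcal C^u_K]\le n_0e^{\lambda/\vartheta}(1+C\vartheta)^{n_0}\max_{y\in B}P_y\big[K\subseteq X[0,T_{B(0,N^2)})\big].$$
The prefactor is at most $\exp\{N^{d-2-c}\}$.

By (2.3), the exit time exceeds $N^{d+4}$ with probability at most $Ce^{-cN^d}$, which is again negligible. Also by (2.3), the walk from $x$ is at the maximizing point $y$ at time $N^2$ with probability at least $cN^{-d}$. With (i) and (5.3), this proves the lower bound in (ii). ∎

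We return to the body $D$ of the Introduction. Set
$$u_N^*=g_0(2\log N+\log\log N),$$
and let $\psi_\beta$ be the minimizer in (1.5), taken over the space $D^1$ defined in the Appendix.

**Corollary 5.2.** *Let $u_N=u_N^*+g_0\beta_N\ge1$. Then*
$$-\log\mathbb P[\mathcal C^{u_N}_{D_N}]\sim\begin{cases}\frac1d\operatorname{cap}(D)N^{d-2}\big(\sqrt{u_N^*}-\sqrt{u_N}\big)^2&\text{if }\beta_N\to-\infty,\\[2pt] a_N\Psi(\beta)&\text{if }\beta_N\to\beta\in\mathbb R,\\[2pt]|D|N^de^{-u_N/g_0}&\text{if }\beta_N\to+\infty.\end{cases}\tag{5.5}$$
*In particular, the ratio in (1.2) tends to $\frac{g_0}{8d}\operatorname{cap}(D)$. For the walk, $-\log P_0[D_N\subseteq X[0,\infty)]$ is asymptotic to the right side of (1.6).*

*Moreover, let $\zeta\in C_c(\mathbb R^d)$. Conditionally on covering $D_N$, the following limits hold in probability. If $\beta_N\to\beta\in\mathbb R$, then*
$$\frac1{N^d}\sum_x(\mathcal L_x-u_N)\zeta(x/N)\longrightarrow g_0\int\psi_\beta\,\zeta.$$
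*If $u_N/(g_0\log N)\to\tau\in[0,2)$, and also for the walk with $\tau=0$, then*
$$\frac1{N^d\log N}\sum_x\mathcal L_x\zeta(x/N)\longrightarrow g_0\int\big(\sqrt\tau+(\sqrt2-\sqrt\tau)\mathsf h_D\big)^2\zeta.$$

*Proof.* Choose $M$ with $D\cup\operatorname{supp}\zeta\subseteq[-M,M]^d$. Apply Theorem 5.1 at scale $\lceil MN\rceil$ together with Proposition A.1. At $u_N=2g_0\log N$ we have $\beta_N=-\log\log N$, and
$$\big(\sqrt{u_N^*}-\sqrt{u_N}\big)^2\sim\frac{g_0(\log\log N)^2}{8\log N},$$
which gives the constant in (1.2). ∎

Let $\mathsf R_t$ be the supremum of the radii $r$ for which $\{y\in\mathbb Z^d:|y-z|\le r\}\subseteq X[0,t]$ for some $z\in\mathbb Z^d$.

**Corollary 5.3.** *The asymptotics (1.7) hold $P_0$-almost surely.*

*Proof.* The unit ball has Brownian capacity $d(d-2)\omega_d/2$. Fix $\epsilon\in(0,1)$, and let
$$r_\pm=\Big\lfloor\Big(\frac{(1\pm\epsilon)\log t}{g_0\omega_d\log\log t}\Big)^{1/(d-2)}\Big\rfloor.$$
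By Theorem 5.1(ii) and (1.6), a walk started in a ball of radius $r_\pm$ covers it with probability $t^{-(1\pm\epsilon)+o(1)}$, uniformly in the starting point. The same is true if the walk is run only for time $2r_\pm^{d+4}$.

The expected number of balls of radius $r_+$ entered by time $t$ is at most $Cr_+^dt$. By the strong Markov property, $P_0[\mathsf R_t\ge r_+]\le t^{-\epsilon+o(1)}$.

Next divide $[0,t]$ into $t^{1+o(1)}$ intervals of length $2r_-^{d+4}$. In each of them, independently, the walk covers the ball of radius $r_-$ around its initial position with probability $t^{-1+\epsilon+o(1)}$. Hence $P_0[\mathsf R_t<r_-]\le\exp\{-t^{\epsilon+o(1)}\}$.

The claim follows from the Borel–Cantelli lemma along $t=2^k$ and the monotonicity of $\mathsf R_t$. ∎

**Remark 5.4.** The relative error in (1.4) cannot decay faster than exponentially. For a single site, $\Lambda\le e^{-u/g_0}$, whereas the true cost $-\log(1-e^{-u/g_0})$ is at least $e^{-u/g_0}+\frac12e^{-2u/g_0}$. We have not tried to optimize $c_1$. It is natural to ask whether the next term can be captured by adding to (1.3) a contribution from pairs of neighboring vacant sites.

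## Appendix A. Scaling limits of the variational problem

In this appendix we derive the asymptotics of $\Lambda(D_N,u_N)$ and of its minimizer. The compactness arguments are similar to those used for the free field in [9].

Let $D^1=\{\psi\in L^{2d/(d-2)}(\mathbb R^d):\nabla\psi\in L^2\}$. We identify a function $\varphi$ on $\mathbb Z^d$ with $\varphi(\lfloor N\cdot\rfloor)$, and use three standard facts.

**(A1)** For $\psi\in C_c^\infty(\mathbb R^d)$, one has $N^{2-d}\mathcal E(\psi(\cdot/N))\to\frac1{2d}\int|\nabla\psi|^2$.

**(A2)** Let $\varphi_N\in\mathcal D$ with $N^{2-d}\mathcal E(\varphi_N)$ bounded. Then a subsequence converges in $L^2_{\rm loc}$ and almost everywhere to some $\psi\in D^1$, and along it $\frac1{2d}\int|\nabla\psi|^2\le\liminf N^{2-d}\mathcal E(\varphi_N)$. This follows from the Sobolev and Rellich theorems, applied to multilinear interpolations.

**(A3)** The capacity $\operatorname{cap}(D)$ is the minimum of $\frac12\int|\nabla\psi|^2$ over $\psi\in D^1$ with $\psi\ge1$ almost everywhere on $D$, and $\mathsf h_D$ is the unique minimizer. Since $D$ is Lipschitz, the minimum is approached by smooth compactly supported functions equal to $1$ near $D$. See [14] and [9, Section 1].

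The functional in (1.5) is strictly convex, coercive and weakly lower semicontinuous on $D^1$, so it has a unique minimizer $\psi_\beta$. Taking the positive part does not increase the functional. By density and dominated convergence, its minimum is approached by non-negative smooth functions with compact support.

**Proposition A.1.** *For $u_N=u_N^*+g_0\beta_N\ge0$, the quantity $\Lambda(D_N,u_N)$ is asymptotic to the right side of (5.5). Let $f_N\ge\sqrt{u_N}$ be a minimizer.*

*If $\beta_N\to\beta\in\mathbb R$, then $(f_N^2-u_N)/g_0\to\psi_\beta$ in $L^1_{\rm loc}$.*

*If $\beta_N\to-\infty$, then $(f_N-\sqrt{u_N})/(\sqrt{u_N^*}-\sqrt{u_N})\to\mathsf h_D$ in $L^2_{\rm loc}$.*

*Proof.* Note that $N^de^{-u_N^*/g_0}=a_N$. For $u_N>0$, substitute $f=\sqrt{u_N}+g_0\varphi/(2\sqrt{u_N})$. The functional in (1.3), divided by $a_N$, becomes
$$\frac{g_0^2\log N}{4u_N}\,N^{2-d}\mathcal E(\varphi)+\frac{e^{-\beta_N}}{N^d}\sum_{D_N}\exp\Big\{-\varphi-\frac{g_0\varphi^2}{4u_N}\Big\}.\tag{A.1}$$

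*The case $\beta_N\to\beta$.* The first prefactor in (A.1) tends to $g_0/8$. Smooth trial functions and (A1) give $\limsup\Lambda/a_N\le\Psi(\beta)$. By (A2) and Fatou's lemma, every subsequence of minimizers $\varphi_N$ has a further subsequence converging to a function whose value in (1.5) is at most the lower limit of $\Lambda/a_N$ along it. Hence $\Lambda/a_N\to\Psi(\beta)$ and $\varphi_N\to\psi_\beta$ in $L^2_{\rm loc}$. The statement about $f_N^2$ follows from $(f_N^2-u_N)/g_0=\varphi_N+g_0\varphi_N^2/(4u_N)$.

*The case $\beta_N\to+\infty$.* The trial function $\varphi=0$ gives the upper bound. For the minimizer it also gives
$$N^{2-d}\mathcal E(\varphi_N)\le C(D)(1+\beta_N)e^{-\beta_N}\to0.$$
So $\varphi_N\to0$ in $L^2_{\rm loc}$, and Fatou's lemma in (A.1) gives the lower bound.

*The case $\beta_N\to-\infty$.* Put $\sigma_N=\sqrt{u_N^*}-\sqrt{u_N}$. Then $N^{d-2}\sigma_N^2\asymp\beta_N^2a_N$ and $\sigma_N\sqrt{u_N^*}\ge g_0|\beta_N|/2$.

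For the upper bound, test with $\sqrt{u_N}+\sigma_N\psi(\cdot/N)$, where $\psi$ is smooth, compactly supported and equal to $1$ near $D$. The sum in (1.3) is then $O(a_N)$, which is negligible, and (A1) and (A3) apply.

For the lower bound, write $f_N=\sqrt{u_N}+\sigma_N\varphi_N$. By the upper bound, (A2) applies to $\varphi_N$. At a site where $\varphi_N\le1-\epsilon$, we have $f_N^2\le u_N^*-\epsilon g_0|\beta_N|/2$. The upper bound on $\Lambda$ therefore shows that $D_N$ contains at most
$$C(D)N^d\beta_N^2e^{-\epsilon|\beta_N|/2}=o(N^d)$$
such sites. Every limit point of $\varphi_N$ is thus at least $1$ almost everywhere on $D$. The lower bound and the convergence to $\mathsf h_D$ now follow from (A2) and (A3). ∎
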